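\documentclass[pre,aps,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{First passage time in multistep stochastic processes as a delayed diffusion time, with applications to dust charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first passage time (FPT) of a multistep master equation (ME) with slowly varying rates was approximated by the FPT of an explicit diffusion plus an explicit deterministic delay. The relative error in the exit probability and in each moment was proved to be $O(1/d)$, where $d$ is the distance from the initial site to the nearest absorbing boundary. A corresponding bound was proved for the Laplace transform. Jumps of several sizes are allowed in both directions, the rates need only be Lipschitz, and neither detailed balance nor nondegeneracy of the macrostates is assumed. One formula therefore covers deterministic relaxation, passage near bifurcations and exponentially rare switching. The order $1/d$ is attained. The delay is also necessary: in general, no diffusion or one-step process alone reproduces the conditional mean first passage times (MFPTs), even to leading order. The result was applied to a dust grain that emits secondary electrons. For the transition from positive to negative charge, the usual Fokker-Planck equation (FPE) was shown to underestimate the MFPT by a factor that grows exponentially with the grain radius, whereas the error of the new formula is of the order of the inverse radius.
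\end{abstract}

\maketitle

\section{Introduction}

The charge of a dust grain in a plasma changes by random integer jumps. With secondary electron emission, a single impact can change it by several units, and the grain can have two stable macrostates~\cite{Sho15}. The time needed to move from one to the other is an FPT of a multistep ME. For one-step processes and for diffusions, the moments of the FPT are given by classical sums and integrals~\cite{Kampen,Gardiner}. These formulas do not apply to multistep processes, which generally lack detailed balance and can jump over their target.

Shotorban~\cite{Sho19} expressed the multistep FPT through the time-dependent solution of the ME with a totally absorbing boundary. He computed the MFPTs of bistable grains with radii of 10 to 100~nm and compared them with those of the FPE obtained by second-order truncation of the ME. The two agreed except for the smallest grains. That approach requires the ME to be solved in each case, and it gives no bound on the error of the FPE.

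Analytical results are available in separate regimes. H\"anggi \emph{et al.}~\cite{Hanggi} showed that the truncated FPE gives an incorrect exponent for rare transitions, and they used an FPE that retains the drift and the stationary distribution of the ME. Doering \emph{et al.}~\cite{Doering} analyzed this failure for one-step processes. Knessl \emph{et al.}~\cite{Knessl} showed that boundary layers complicate the absorbing condition of such approximations. Escudero and Kamenev~\cite{EK} obtained the multistep switching rate, with its prefactor, by formal WKB matching at nondegenerate macrostates. Rigorous laws of this type, also with nondegeneracy, were given by Landim and Seo~\cite{LS} for a class of nonreversible walks in a potential and by Nectoux~\cite{Nectoux} for non-Gibbsian diffusions.

In the opposite regime of weak drift, Siegmund~\cite{Siegmund} corrected the Brownian approximation of a homogeneous random walk by a boundary shift and a skewness correction to the time; see Refs.~\cite{BG,DTW} for refinements. The shift and the delay used below extend those two ideas. Mannella~\cite{Mannella} derived related corrections for discretized Langevin equations by matched asymptotics. Dolgopyat and Goldsheid~\cite{DG} used exact harmonic functions to obtain Green function asymptotics for inhomogeneous walks whose potential is bounded.

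The aim of the current study is a single approximation, with a proved relative error, that holds in the weak-drift, deterministic and activated regimes and in every crossover between them. None of the works above provides one. Section~\ref{sec:fpt} states and proves the result, and Sec.~\ref{sec:dust} applies it to grain charging. Section~\ref{sec:disc} examines its sharpness and its consequences for the truncated FPE.

\section{First Passage Time in Multistep Processes}
\label{sec:fpt}

Let $w_n(Z)\ge0$ be the rate of the jump $Z\to Z+n$, where $-N\le n\le M$ and $n\ne0$. In the notation of Ref.~\cite{Sho19}, $w_n=g_n$ and $w_{-n}=r_n$ for $n>0$. The ME and its backward operator are
\begin{align}
\frac{dP(Z)}{dt}&=\sum_n\left[w_n(Z-n)P(Z-n)-w_n(Z)P(Z)\right],\\
\cL u(Z)&=\sum_n w_n(Z)\left[u(Z+n)-u(Z)\right].
\end{align}
Put $A=\sum nw_n$, $B=\sum n^2w_n$, $B_3=\sum n^3w_n$ and $J=N+M$. The process starts at $m$, where $L<m<R$ are integers. For a constant $\kappa\ge1$ and a system size $\Omega$, it is assumed that $R-L\le\kappa\Omega$ and that
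\begin{equation}
w_n(Z)\le\kappa,\qquad w_{\pm1}(Z)\ge\frac1\kappa,\qquad |w_n(Z+1)-w_n(Z)|\le\frac\kappa\Omega
\label{H1}
\end{equation}
at the sites of $I=[L-J,R+J]$. The rates may otherwise depend on $\Omega$ in any way. Two problems are considered.

In the \emph{interval problem}, $T$ is the first time at which $Z\le L$ or $Z\ge R$, and $d=\min(m-L,R-m)$.

In the \emph{half-line problem}, which is that of Ref.~\cite{Sho19}, $T$ is the first time at which $Z\ge R$, and $d=R-m$. Here $L$ is only an auxiliary point in a confining region:
\begin{equation}
m>L+\Omega,\qquad A(Z)\ge\frac1\kappa\Big[1+\sum_nw_n(Z)\Big]\quad\text{for all }Z\le L+\Omega .
\label{H2}
\end{equation}
To the left of $I$, individual rates may vanish or be unbounded.

Below, $\langle X;R\rangle$ is the mean of $X$ multiplied by the indicator of exit on the right. Thus $\pi_{R,m}=\langle1;R\rangle$ is the exit probability and $\tau_{R,m}=\langle T;R\rangle/\pi_{R,m}$ is the MFPT. Exit on the left is treated by the reflection $Z\to-Z$.

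\subsection{Effective Fokker-Planck Equation and Delay}

At each site of $I$, define
\begin{equation}
H(q)=\sum_nw_n(e^{nq}-1),\qquad F(q)=\frac{H(q)}q=\sum_nw_n\int_0^ne^{qy}dy .
\end{equation}
Since $F'>0$ and $F(\pm\infty)=\pm\infty$, the function $F$ has exactly one real zero $p$. Its sign is opposite to that of $F(0)=A$. Hence
\begin{equation}
H(q)=q(q-p)E(q),\qquad E(q)=\int_0^1F'\big(p+t(q-p)\big)dt>0 .
\label{factor}
\end{equation}
With $E_0=E(0)=-A/p$ and $E_1=E(p)=H'(p)/p$, set
\begin{equation}
\frac1D=\frac12\left(\frac1{E_0}+\frac1{E_1}\right),\qquad
c=\frac1{2p}\left(\frac1{E_1}-\frac1{E_0}\right),\qquad
\eta=\frac{E'(p)}{E(p)} .
\label{coef}
\end{equation}
These are smooth functions of the rates, also at $p=0$, where $D=B/2$, $c=-B_3/3B^2$ and $\eta=B_3/3B$. Interpolate $p$, $D$, $c$, $\eta$ and $E_0$ linearly between sites. By Eq.~(\ref{H1}), they and $1/D$ are bounded and have derivatives $O(1/\Omega)$. The potential and the delay are
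\begin{equation}
\Phi(y)=\int_L^y\left(p-\eta\,\frac{dp}{dx}\right)dx,\qquad \Delta=\int_m^Rc(x)\,dx .
\label{Phi}
\end{equation}
The delay can have either sign.

Let $\lambda_i$ be the zeros of $\sum_nw_n(R)(\lambda^n-1)$ with $|\lambda_i|>\max(1,e^{p})$, where $p=p(R)$. The boundary shift is
\begin{equation}
\ell_R=\frac1p\ln\frac{Q(e^p)}{Q(1)},\qquad Q(\lambda)=\prod_i\left(1-\frac\lambda{\lambda_i}\right),
\label{ell}
\end{equation}
with $\ell_R=Q'(1)/Q(1)$ if $p=0$. Let $\ell_L$ be the same quantity for the reflected rates $w_{-n}(L)$. Appendix~\ref{app:layer} shows that $0\le\ell_R\le M-1$ and $0\le\ell_L\le N-1$.

Let $T_*$ be the FPT, from $m$, of the diffusion governed by
\begin{equation}
\frac{\partial P}{\partial t}=\frac{\partial}{\partial y}\left(D\Phi'P\right)+\frac{\partial^2}{\partial y^2}\left(DP\right)
\label{FPE}
\end{equation}
and absorbed at $R_*=R+\ell_R$. In the interval problem it is also absorbed at $L_*=L-\ell_L$. In the half-line problem it is reflected at $L_*=L$.

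\medskip\noindent\textbf{Theorem.} \emph{For each integer $k\ge0$ there are constants $C_k$ and $d_k$, depending only on $k$, $\kappa$, $N$ and $M$, such that in both problems}
\begin{equation}
\left|\frac{\langle T^k;R\rangle}{\langle(T_*+\Delta)^k;R\rangle}-1\right|\le\frac{C_k}d\qquad(d\ge d_k).
\label{main}
\end{equation}
\emph{Moreover, for $d\ge d_0$ and $0\le\mu\le\kappa/\Omega$,}
\begin{equation}
\left|\langle e^{-\mu T};R\rangle-\langle e^{-\mu(T_*+\Delta)};R\rangle\right|\le\frac{C_0}d\,\pi_{R,m}.
\label{laplace}
\end{equation}
\emph{In the half-line problem, the MFPT also has the simpler form}
\begin{equation}
\tau_{R,m}=\left[1+O(1/d)\right]\int_m^{R+\ell_R}dy\int_L^y\frac{e^{\Phi(y)-\Phi(x)}}{E_0(x)}\,dx .
\label{mfpt}
\end{equation}
\medskip

The constants do not depend on the number, position or degeneracy of the zeros of $A$, or on the heights of the barriers. By Eq.~(\ref{laplace}), as $d\to\infty$ the conditional laws of $T/a$ and $(T_*+\Delta)/a$ have the same weak limits on any time scale $a\ge\Omega$.

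The proof inserts the moments of a diffusion in the backward equations of the ME and bounds the effect of the residual by a Green function. The moments can be exponentially large, so every estimate has to be relative to them.

Throughout, $\ep=1/\Omega$, and $C$ and the $O$ terms depend only on $k$, $\kappa$, $N$ and $M$. Since $d\le\kappa\Omega$, one has $\ep\le\kappa/d$, and $\Omega$ may be assumed large. In the interval problem, decreasing $\Omega$ preserves Eq.~(\ref{H1}), so it is also assumed there that $R-L=\kappa\Omega$.

\subsection{Scale Function and Green Functions}

Appendix~\ref{app:scale} constructs an increasing function $s$ that is exactly harmonic for the ME:
\begin{equation}
\cL s(Z)=0\quad(L\le Z\le R),\qquad s'(y)=e^{\Phi(y)}[1+O(\ep)]\quad(y\in I).
\label{scale}
\end{equation}
In particular,
\begin{equation}
\frac{s'(y)}{s'(x)}=\exp\left[\int_x^yp+O\big(\ep+\ep|y-x|\big)\right].
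\label{ratio}
\end{equation}
Let $\cD=Ds'\partial_y(1/s')\partial_y$. The equation $\cD\varphi_2=-\varphi_1$ means that, for any base point $a$,
\begin{equation}
\varphi_2(y)=\varphi_2(a)+\text{const}\,[s(y)-s(a)]-\int_a^ydx\int_a^{x}\frac{s'(x)\,\varphi_1(x')}{s'(x')D(x')}\,dx' .
\label{volterra}
\end{equation}
Write $x\wedge y$ and $x\vee y$ for the minimum and the maximum. In the interval problem, set
\begin{equation}
v_0(y)=\frac{s(y)-s(L_*)}{s(R_*)-s(L_*)} ,
\end{equation}
and in the half-line problem set $v_0=1$. In both, define
\begin{equation}
G_s(x,y)=\frac{v_0(x\wedge y)\,[s(R_*)-s(x\vee y)]}{D(y)s'(y)},\qquad
v_k(x)=\int_{L_*}^{R_*}G_s(x,y)v_{k-1}(y)\,dy .
\label{Gs}
\end{equation}
Then $\cD v_k=-v_{k-1}$, where quantities with a negative index are zero. With $e^\Phi$ in place of $s'$, Eq.~(\ref{Gs}) is the classical recursion for the moments of $T_*$~\cite{Gardiner}. All integrands are positive, so Eq.~(\ref{scale}) gives
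\begin{equation}
k!\,v_k(m)=[1+O(\ep)]\,\langle T_*^k;R\rangle .
\label{kac}
\end{equation}
Continue $v_k$ past the absorbing ends by Eq.~(\ref{volterra}). In the half-line problem, continue $v_k$ and $G_s(\cdot,y)$ as constants to the left of $L$. Errors will be measured by
\begin{equation}
\bar v_k=v_0+\dots+v_k,\qquad \rho_k=\ep\bar v_k+\bar v_{k-1}.
\end{equation}

On $[L_*,R_*]$, the functions $v_k$, $\bar v_k$ and $\rho_k$ are nonnegative and concave in $s$. In the half-line problem they are also nonincreasing. Any such function $\varphi$ satisfies
\begin{equation}
\varphi(Z)\ge v_0(Z)\,\varphi(R-1),\qquad \varphi(Z)\ge[1-v_0(Z)]\,\varphi(L+1)\qquad(L<Z<R).
\label{concave}
\end{equation}
Since $s'$ changes by a bounded factor over a bounded distance, concavity also gives $\varphi(x)\le C\varphi(y)$ whenever $|x-y|\le J$ and $y$ is at least $1/2$ from the absorbing ends. Equation~(\ref{volterra}), with $a$ at an absorbing end, extends this by induction on $k$ to the continued functions:
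\begin{equation}
\|v_k\|_Z\equiv\sup_{|y-Z|\le J}|v_k(y)|\le C\bar v_k(Z)\qquad(L<Z<R).
\label{harnack}
\end{equation}

Let $G(Z,Y)$ be the mean time that the jump process, started at $Z$, spends at $Y$ before $T$. In the half-line problem, the state space is temporarily made finite by a wall far to the left of $L$, on which any jump that would cross it lands. No constant will depend on the wall, and it is removed in Sec.~\ref{sec:half}.

Fix a site $L<Y<R$. Let $f(x)$ be the numerator of $G_s(x,Y)$, with the absorbing ends moved to $R+M$ and, if there is one on the left, to $L-N$. This function is nonnegative at every accessible site. It is the minimum of two affine functions of $s$ that cross at $Y$ and whose slopes differ by one. In the half-line problem, the left one is constant. By Eq.~(\ref{scale}), $\cL f\le0$ at all nonabsorbing sites, and
\[
\cL f(Y)=-\sum_{n>0}w_n(Y)[s(Y+n)-s(Y)]\le-s'(Y)/C .
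\]
Dynkin's formula gives $G(Z,Y)\le Cf(Z)/s'(Y)$. Moving the ends back changes this by a bounded factor. Hence
\begin{equation}
G(Z,Y)\le CG_s(Z,y)\quad\big(|y-Y|\le\tfrac12\big),\qquad
\sum_{L<Y<R}G(Z,Y)\,\bar v_{k-1}(Y)\le C\bar v_k(Z).
\label{green}
\end{equation}

\subsection{Local Error}

The choice of $D$ and $c$ comes from the following estimate. If $\cD\varphi_2=-\varphi_1$ and $\cD\varphi_1=-\varphi_0$ on $[Z-J,Z+J]$, where $L<Z<R$, then
\begin{equation}
\Big|\cL\varphi_2(Z)+\varphi_1(Z)-c(Z)\sum_nnw_n(Z)\varphi_1(Z+n)\Big|\le C\big(\ep\|\varphi_1\|_Z+\|\varphi_0\|_Z\big).
\label{local}
\end{equation}
The right side does not contain $\varphi_2$, which may be exponentially larger than $\varphi_1$.

To prove it, let $p=p(Z)$ and $\sigma(y)=\int_0^ye^{px}dx$. Equations~(\ref{ratio}) and (\ref{volterra}), applied to $\varphi_1$, give
\[
\varphi_1(Z+y)=\varphi_1(Z)+\beta\sigma(y)[1+O(\ep)]+O(\|\varphi_0\|_Z).
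\]
Taking $y=1$ shows that $|\beta|\le C(\|\varphi_1\|_Z+\|\varphi_0\|_Z)$. In Eq.~(\ref{volterra}) for $\varphi_2$, the operator $\cL$ annihilates the first two terms exactly. In all that remains, one may freeze $p$ and $D$ and replace $\varphi_1$ by $\varphi_1(Z)+\beta\sigma$, at the cost allowed in Eq.~(\ref{local}).

It therefore suffices to show that the left side vanishes for constant rates when $D(\varphi_2''-p\varphi_2')=-\varphi_1$ and $\varphi_1$ is a combination of $1$ and $\sigma$. Put $Z=0$. For $p\ne0$, it is enough to check the pairs $(\varphi_1,\varphi_2)=(1,\,y/Dp)$ and $(e^{py},\,-ye^{py}/Dp)$. Since $A=-pE_0$ and $H'(p)=pE_1$, they give
\begin{equation}
1-E_0\left(\frac1D-cp\right)\qquad\text{and}\qquad 1-E_1\left(\frac1D+cp\right),
\label{two}
\end{equation}
respectively. Both vanish by Eq.~(\ref{coef}). The case $p=0$ follows by continuity in the rates.

\subsection{Error in the Interval Problem}
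\label{sec:int}

Let $\theta(Z)=\int_L^{Z\wedge R}c$ for $Z\ge L$ and $\theta(Z)=0$ for $Z<L$. Put $\theta_n=\theta(Z+n)-\theta(Z)$ and
\[
\widehat T=T-\theta(Z(T))+\theta(Z(0)).
\]
For a start at $m$ and exit on the right, $\widehat T=T-\Delta$. Let $u_k(Z)=\langle\widehat T^k;R\rangle/k!$ for a start at $Z$. It equals $\delta_{k0}$ at the absorbing sites on the right and zero at those on the left. Conditioning on the first jump gives
\begin{equation}
\cE_k[u]\equiv\cL u_k+u_{k-1}+\sum_{i=1}^k\sum_nw_n\frac{(-\theta_n)^i}{i!}\,u_{k-i}(Z+n)=0 .
\label{hier}
\end{equation}

The functions $v_k$ do not take the right values at the sites $R,\dots,R+M-1$, so a boundary layer is added. Let $p$ and $\sigma$ now refer to the site $R$, and put $p_+=\max(p,0)$. Appendix~\ref{app:layer} provides a constant $\gamma=\gamma(\kappa,N,M)>0$ and a sequence $b(y)$, $y\le M-1$, such that
\begin{equation}
\begin{gathered}
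b(y)=-\sigma(y-\ell_R)\quad(0\le y\le M-1),\qquad |b(-j)|\le Ce^{-(p_++\gamma)j}\quad(j\ge0),\\
\sum_nw_n(R)\,[b(y+n)-b(y)]=0\quad(y<0).
\end{gathered}
\label{layer}
\end{equation}
Equation~(\ref{volterra}) with $a=R_*$ gives, for $|y|\le J$,
\begin{equation}
v_k(R+y)=\delta_{k0}+\beta_k\,\sigma(y-\ell_R)+O\big(\rho_k(R-1)\big),\qquad|\beta_k|\le C\bar v_k(R-1).
\label{edge}
\end{equation}
The bound on $\beta_k$ follows by taking $y=-1$ and using $v_0(R-1)\ge1/C$.

Define the trial function $V_k$ by adding $\beta_kb(Z-R)$ to $v_k(Z)$ for $0<R-Z\le\sqrt\Omega$, and adding the reflected term near $L$. At absorbing sites, set $V_k=u_k$. Let
\[
\omega_R(R-j)=e^{-(p_++\gamma/2)j}\qquad(1\le j\le\sqrt\Omega+J),
\]
with $\omega_R=0$ elsewhere, and let $\omega_L$ be its counterpart at $L$. Then
\begin{equation}
|\cE_k[V]|\le C\left[\rho_{k-1}+\rho_k(R-1)\,\omega_R+\rho_k(L+1)\,\omega_L\right].
\label{resid}
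\end{equation}
There are four contributions, described here for the right end.

(i) Away from the ends, $\theta_n=nc+O(\ep)$. Equations~(\ref{harnack}) and (\ref{local}) then give $\cE_k[v]=O(\rho_{k-1})$. Within $J$ sites of $R$, one has only $\theta_n=nc+O(1)$, which adds $O(\bar v_{k-1}(R-1))$.

(ii) The layer is harmonic for the rates frozen at $R$, and these differ from the rates at $R-j$ by $O(\ep j)$. At the cutoff, $|b|\le Ce^{-\gamma\sqrt\Omega/2}\omega_R$. Thus $\cL$ applied to the truncated layer is $O(\ep|\beta_k|\omega_R)$.

(iii) The layers of $V_0,\dots,V_{k-1}$ contribute $O(\bar v_{k-1}(R-1)\omega_R)$.

(iv) By Eqs.~(\ref{layer}) and (\ref{edge}), the value $v_i+\beta_ib$ differs from $\delta_{i0}$ by $O(\rho_i(R-1))$ at the absorbing sites. This affects only sites within $J$ of $R$, where $\omega_R\ge1/C$.

On the support of $\omega_R$, the quantity $\ep j^2$ is bounded. Equation~(\ref{ratio}) therefore gives
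\[
s(R_*)-s(R-j)\le Cje^{p_+j}s'(R-j).
\]
It follows that $G_s(Z,R-j)\le Cje^{p_+j}v_0(Z)$ and $1/v_0(R-j)\le Cje^{p_+j}$. By Eq.~(\ref{green}),
\begin{equation}
G\omega_R\le Cv_0,\qquad \omega_R(R-j)\le Ce^{-\gamma j/4}\,v_0(R-j).
\label{omega}
\end{equation}
The same bounds hold for $\omega_L$, with $1-v_0$ in place of $v_0$. Equation~(\ref{green}) also gives $G\rho_{k-1}\le C\rho_k$. Applying Eq.~(\ref{concave}) to $\rho_k$ now yields $G|\cE_k[V]|\le C\rho_k$.

The error $e_k=u_k-V_k$ vanishes at absorbing sites, so $e_k=-G\cL e_k$. By Eq.~(\ref{hier}),
\begin{equation}
|\cL e_k(Z)|\le|\cE_k[V](Z)|+C\sum_{i<k}\max_{-N\le n\le M}|e_i(Z+n)| ,
\label{induct}
\end{equation}
where the maximum includes $n=0$. If $|e_i|\le C\rho_i$ for $i<k$, the last sum is $O(\rho_{k-1}(Z))$. Induction from $k=0$ proves
\begin{equation}
|u_k-V_k|\le C\rho_k .
\label{error}
\end{equation}

\subsection{Error in the Half-Line Problem}
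\label{sec:half}

Here no layer is added at $L$. For $Z>L+J$, Eq.~(\ref{resid}) holds without its last term. For $Z\le L+J$, the reflecting condition and Eq.~(\ref{volterra}) give $|\cE_k[V]|\le C\bar v_{k-1}(L)$. Unbounded rates enter neither this estimate nor Eq.~(\ref{induct}), because $V_k$ and $\theta$ are constant to the left of $L$.

Let $Z_1=\lfloor L+\Omega\rfloor$. Define $\psi(Z)=e^{\alpha(L-Z)}$ for $Z\le Z_1$ and $\psi(Z)=0$ otherwise. For $\alpha\le1$,
\[
\sum_nw_n(e^{-\alpha n}-1)\le-\alpha A+C\alpha^2\sum_nw_n .
\]
By Eq.~(\ref{H2}), a small fixed $\alpha>0$ therefore gives
\begin{equation}
\cL\psi\le-\frac\alpha\kappa\,\psi+Ce^{-\alpha\Omega}\chi ,
\label{lyap}
\end{equation}
where $\chi$ is the indicator of $Z_1<Z\le Z_1+N$. The wall can only lower the left side. Consequently, $G\psi\le C\psi+Ce^{-\alpha\Omega}G\chi$.

Since $p<0$ on $[L,Z_1]$, Eqs.~(\ref{ratio}) and (\ref{volterra}) give $v_i(L)-v_i(Z_1)\le C\Omega^2v_{i-1}(L)$. Hence
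\begin{equation}
e^{-\alpha\Omega}\,\bar v_{k-1}(L)\le Ce^{-\alpha\Omega}\Omega^{2k}\,\bar v_{k-1}(Z_1)\le C\ep\,\bar v_{k-1}(Z_1).
\label{poly}
\end{equation}
Set $\tilde\rho_k=\rho_k+\bar v_{k-1}(L)\psi$. Equations~(\ref{green}) and (\ref{poly}) imply
\[
\bar v_{k-1}(L)\,G\psi\le C\tilde\rho_k .
\]
Equation~(\ref{poly}) also shows that $\tilde\rho_k$ changes by a bounded factor between neighboring nonabsorbing sites, including across $Z_1$. For $Z\le L+J$, both $|\cE_k[V]|$ and $\tilde\rho_{k-1}$ are $O(\bar v_{k-1}(L)\psi)$. Together with the estimates of Sec.~\ref{sec:int} at the other sites, this gives
\[
G|\cE_k[V]|+G\tilde\rho_{k-1}\le C\tilde\rho_k .
\]
The induction based on Eq.~(\ref{induct}) now yields $|e_k|\le C\tilde\rho_k$. Because $\psi(m)=0$, Eq.~(\ref{error}) holds at $m$.

It remains to remove the wall. By Eq.~(\ref{lyap}), the probability of reaching it before $T$ is at most $CG\chi(m)/\psi(\text{wall})$, which tends to zero as the wall recedes. Each moment of $T$ is bounded independently of the wall, by the estimate just proved for even $k$. All moments and the Laplace transform therefore converge to those of the original process.

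\subsection{Moments of the First Passage Time}

By Eqs.~(\ref{concave}) and (\ref{omega}), the layers contribute at most $Ce^{-\gamma d/4}\bar v_k(m)$ to $V_k(m)$. For $m\le y\le R-1$,
\[
\frac{G_s(m,y)\,v_0(y)}{v_0(m)}=\frac{v_0(y)[s(R_*)-s(y)]}{D(y)s'(y)}\ge\frac1C ,
\]
so $v_1(m)\ge(R-m)v_0(m)/C$. A nonnegative random variable satisfies $\langle X^{i+1}\rangle\ge\langle X\rangle\langle X^i\rangle$. Applied to the conditional law of $T_*$, with Eq.~(\ref{kac}), this gives
\begin{equation}
(R-m)\,v_i(m)\le Cv_{i+1}(m).
\label{growth}
\end{equation}
Thus $\bar v_k(m)\le Cv_k(m)$ and $\rho_k(m)\le Cv_k(m)/d$. Equations~(\ref{kac}) and (\ref{error}) yield
\begin{equation}
\langle(T-\Delta)^k;R\rangle=[1+O(1/d)]\,\langle T_*^k;R\rangle .
\label{shifted}
\end{equation}
Since $|\Delta|\le C(R-m)$, the binomial theorem and Eq.~(\ref{growth}) then give
\[
\left|\langle T^k;R\rangle-\langle(T_*+\Delta)^k;R\rangle\right|\le\frac Cd\,\langle T_*^k;R\rangle .
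\]
A path that exits on the right visits at least $(R-m)/M$ sites of $[m,R)$, each with a mean holding time of at least $1/(\kappa J)$. Hence $|\Delta|\le C\tau_{R,m}$. Equation~(\ref{shifted}) and Jensen's inequality now give $\langle T_*^k;R\rangle\le C\langle T^k;R\rangle$, which proves Eq.~(\ref{main}).

For $k=1$ in the half-line problem, Eq.~(\ref{local}) is used only with $\varphi_1=v_0=1$. Only the first expression in Eq.~(\ref{two}) then has to vanish. The proof therefore also applies with $(D,c)$ replaced by $(E_0,0)$, which gives Eq.~(\ref{mfpt}).

\subsection{Laplace Transform of the First Passage Time}

The case $\mu=0$ is contained in Eq.~(\ref{main}), so let $0<\mu\le\kappa\ep$. Let $v$ solve $\cD v=\mu v$ with the boundary conditions of $v_0$, so that $0\le v\le v_0$ on $[L_*,R_*]$. Continue $v$ and add layers exactly as for $v_0$, and call the result $V$. Define
\[
\cE V=\sum_nw_n\left[e^{\mu\theta_n}V(Z+n)-V(Z)\right]-\mu V(Z).
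\]
Equation~(\ref{local}) with $(\varphi_2,\varphi_1,\varphi_0)=(v,-\mu v,\mu^2v)$, and steps (i)--(iv), give
\begin{equation}
|\cE V|\le C\ep\left[\mu v_0+\omega_R+v_0(L+1)\,\omega_L\right].
\label{lapres}
\end{equation}
In the half-line problem, the term containing $\omega_L$ is replaced by $C\mu\psi$. Dynkin's formula reads
\[
\langle e^{-\mu\widehat T};R\rangle-V(m)=\Big\langle\int_0^Te^{-\mu[t-\theta(Z(t))+\theta(m)]}\,\cE V(Z(t))\,dt\Big\rangle .
\]
The exponential is at most $Ce^{-\mu t}$, because $|\theta|\le C\Omega$.

The layer terms contribute $O(\ep v_0(m))$, by Eqs.~(\ref{concave}) and (\ref{omega}). So does the first term of Eq.~(\ref{lapres}), since $\langle v_0(Z(t));t<T\rangle\le Cv_0(m)$. This last bound is trivial on the half-line. On the interval, it holds because $v_0$ is comparable to a multiple of the nonnegative harmonic function $s-s(L-N)$. The term $\mu\psi$ contributes $O(e^{-\alpha\Omega})$, by Eq.~(\ref{lyap}). Hence
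\[
\langle e^{-\mu\widehat T};R\rangle=v(m)+O\big(v_0(m)/d\big).
\]

Finally, let tildes denote the quantities built from $e^\Phi$ instead of $s'$, so that $\tilde v(m)=\langle e^{-\mu T_*};R\rangle$. Subtracting $\tilde v=\tilde v_0-\mu\tilde G_s\tilde v$ from $v=v_0-\mu G_sv$ gives
\[
(1+\mu G_s)(v-\tilde v)=v_0-\tilde v_0-\mu(G_s-\tilde G_s)\tilde v=O(\ep v_0).
\]
Here $(1+\mu G_s)^{-1}=1-\mu(\mu-\cD)^{-1}$. The resolvent is a positive operator, and $\mu(\mu-\cD)^{-1}v_0=v_0-v\le v_0$. Thus $v-\tilde v=O(\ep v_0)$. Multiplication by the bounded factor $e^{-\mu\Delta}$ proves Eq.~(\ref{laplace}) and completes the proof of the theorem.

\section{Stochastic Charging of a Grain in a Plasma}
\label{sec:dust}

Consider the model of Refs.~\cite{Sho15,Sho19}. A grain of radius $a$ has the system size $\Omega=4\pi\epsilon_0ak_BT_e/e^2$. Time is measured in units of $1/\Gamma$, where $\Gamma$ is the electron current to the neutral grain, so the charging time $\tau_c$ equals $\Omega$. Let $I_i$, $I_e$ and $I_s$ be the ion, primary electron and secondary electron currents in these units. If an impact releases $j\le K$ secondary electrons with probability $f_j$, then $N=1$ and
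\begin{equation}
r_1=f_0I_e,\qquad g_n=f_{n+1}I_e+\delta_{1n}I_i .
\end{equation}
As in Ref.~\cite{Sho15}, $f_j$ is binomial with mean $I_s/I_e<K$, and $A=I_i+I_s-I_e$.

Only the following properties of the Maxwellian currents, given in Appendix~B of Ref.~\cite{Sho19}, are needed. They are positive, continuous, piecewise $C^2$ functions of $z=Z/\Omega$ alone, so Eq.~(\ref{H1}) holds on every bounded range of $z$. As $z\to-\infty$, $I_i\to\infty$ while $I_e$ and $I_s$ vanish. As $z\to+\infty$, $I_e\to\infty$ while $I_i$ and $I_s$ vanish. Hence Eq.~(\ref{H2}) holds with a fixed, sufficiently negative auxiliary point $z_0$. Its reflection holds with a fixed, sufficiently positive $z_1$.

For $N=1$, the coefficients require only the positive root $\lambda=e^p$ of
\begin{equation}
\sum_{n=1}^Mg_n(\lambda+\lambda^2+\dots+\lambda^n)=r_1 .
\label{root}
\end{equation}
Indeed, by Appendix~\ref{app:layer}, $Q$ is proportional to
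\begin{equation}
\frac{\lambda H(\ln\lambda)}{(\lambda-1)(\lambda-e^p)}=\sum_{n}g_n\sum_{i=1}^n\frac{\lambda^i-e^{ip}}{\lambda-e^p} .
\label{Qdust}
\end{equation}
The left side gives $Q(e^p)/Q(1)=E_1/E_0$. With $\ell=p^{-1}\ln(E_1/E_0)$ at each site, it follows that
\begin{equation}
\ell_R=\ell(R),\qquad \ell_L=0,\qquad c=\frac{e^{-p\ell}-1}{2pE_0}.
\label{cdust}
\end{equation}
The right side of Eq.~(\ref{Qdust}) is a polynomial with nonnegative coefficients, and it is nonconstant exactly when $g_n>0$ for some $n\ge2$. Thus $\ell>0$ and $c<0$ wherever multiple jumps occur, while $\ell=c=0$ for one-step charging.

Suppose that $A$ has exactly three zeros $z_-<z_u<z_+$ and changes sign at each. Let $Z_\pm$ be the integers nearest to $\Omega z_\pm$. With $\Phi(z)=\int^z(\Omega p-\eta\,dp/dz)\,dz$, Eq.~(\ref{mfpt}) and its reflection give
\begin{align}
\frac{\tau_{-\to+}}{\tau_c}&=\left[1+O(\Omega^{-1})\right]\Omega\int_{Z_-/\Omega}^{(Z_++\ell_R)/\Omega}dz\int_{z_0}^{z}\frac{e^{\Phi(z)-\Phi(z')}}{E_0(z')}\,dz',
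\label{up}\\
\frac{\tau_{+\to-}}{\tau_c}&=\left[1+O(\Omega^{-1})\right]\Omega\int_{Z_-/\Omega}^{Z_+/\Omega}dz\int_{z}^{z_1}\frac{e^{\Phi(z)-\Phi(z')}}{E_0(z')}\,dz' .
\label{down}
\end{align}
Interpolation between sites can be omitted here, because for piecewise $C^2$ rates it changes $\Phi$ and $E_0$ only by $O(1/\Omega)$. The error is uniform on compact sets of admissible plasma parameters on which $z_+-z_-$ is bounded below. In particular, it stays $O(1/\Omega)$ up to the edges of the triple-root region, where $z_u$ merges with a stable macrostate.

\section{Results and Discussion}
\label{sec:disc}

\emph{The order of the error is attained.} Take constant one-step rates $g>r$ in the half-line problem. Then $\Delta=\ell_R=0$ and $D=(g-r)/\ln(g/r)$. Up to terms exponentially small in $\Omega$, both $T$ and $T_*$ have mean $d/A$, and their variances are $(g+r)d/A^3$ and $2Dd/A^3$. The relative error in the second moment is therefore asymptotic to $(g+r-2D)/(Ad)$. This is positive, since the arithmetic mean exceeds the logarithmic mean. The example also shows that the theorem does not resolve the small Gaussian fluctuations about a deterministic passage time.

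\emph{The delay cannot be absorbed in any FPE.} Consider any regular diffusion or one-step process on an interval, and let $h(x)$ be its probability of exit on the right. Its Green function has the form $h(x\wedge y)[1-h(x\vee y)]\nu(dy)$ for a positive measure $\nu$. Its conditional MFPT is
\[
\tau_{R,x}=\frac{1-h(x)}{h(x)}\int_{y<x}h^2\,d\nu+\int_{y\ge x}h(1-h)\,d\nu .
\]
Since $h$ is increasing, this lies between $\int_{y\ge x}h(1-h)d\nu$ and $\int h(1-h)d\nu$. The reflected bounds hold for $\tau_{L,x}$. Hence, for all $x$ and $x'$,
\begin{equation}
\max(\tau_{R,x},\tau_{L,x})\le\tau_{R,x'}+\tau_{L,x'} .
\label{nogo}
\end{equation}
This is a form of the known symmetry of uphill and downhill transit times~\cite{BHB}, which can fail without detailed balance~\cite{Shin}.

Now take constant multistep rates with $p\ne0$ and $c\ne0$, such as those of Eq.~(\ref{cdust}). The effective diffusion is a Brownian motion with drift $-Dp$. As $R-L\to\infty$ with $m$ at a fixed fraction of the interval, the theorem gives
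\[
\tau_{R,m}\sim(R-m)\left(\frac1{D|p|}+c\right),\qquad \tau_{L,m}\sim(m-L)\left(\frac1{D|p|}-c\right).
\]
These violate Eq.~(\ref{nogo}) by a fixed factor if $x$ and $x'$ are taken at fractions close to opposite ends, with $x$ near $L$ for $c>0$ and near $R$ for $c<0$. No diffusion or one-step process can therefore reproduce the conditional MFPTs with a vanishing relative error, even if its coefficients and boundaries depend arbitrarily on $\Omega$. This includes the FPE of Ref.~\cite{Hanggi}. The coefficient $E_0=-A/p$ in Eq.~(\ref{mfpt}) follows the principle of that work, and it suffices for the half-line mean.

\emph{Relation to the WKB rate.} For smooth rates and a single barrier between a simple stable zero $Z_s$ and a simple unstable zero $Z_u$ of $A$, Laplace's method reduces Eq.~(\ref{mfpt}) to
\[
\tau\sim\frac{2\pi\,e^{\Phi(Z_u)-\Phi(Z_s)}}{D(Z_s)\sqrt{|p'(Z_s)p'(Z_u)|}} .
\]
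This is the switching time of Ref.~\cite{EK}. It diverges when the two zeros merge, whereas Eq.~(\ref{mfpt}) keeps its error bound.

\emph{The truncated FPE fails for large grains.} The MFPTs $\tau^{\rm FP}$ of the truncated FPE are given by the integrals in Eqs.~(\ref{up}) and (\ref{down}), with $p$, $E_0$, $\eta$ and $\ell_R$ replaced by $-2A/B$, $B/2$, $0$ and $0$. The functions $p$ and $-2A/B$ have the same sign. In both versions of Eq.~(\ref{down}), the leading exponent is thus largest at $(z,z')=(z_u,z_+)$, and
\begin{equation}
\lim_{\Omega\to\infty}\frac1\Omega\ln\frac{\tau_{+\to-}}{\tau^{\rm FP}_{+\to-}}=\int_{z_u}^{z_+}\left(|p|-\frac{2A}B\right)dz .
\label{fail}
\end{equation}
The integrand is strictly positive for any emission probabilities $f_j$. To see this, put $q=-p>0$ and eliminate $r_1$ by Eq.~(\ref{root}):
\[
qB-2A=\sum_ng_n\sum_{i=1}^n\left[(q+2)e^{-iq}+(2i-1)q-2\right].
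\]
For $i=1$, the bracket vanishes at $q=0$ and has the $q$ derivative $1-(1+q)e^{-q}>0$. Its derivative with respect to $i\ge1$ is $q[2-(q+2)e^{-iq}]>0$. Every bracket is therefore positive.

Since $\Omega\propto a$, the truncated FPE underestimates this MFPT by a factor exponential in the grain radius. For the reverse transition, the corresponding limit is $\int_{z_-}^{z_u}(p+2A/B)\,dz$. Expanding $F(p)=0$ gives $p+2A/B=-B_3p^2/3B+O(p^3)$, so the two exponents differ by $O(\Omega\int p^2dz)$. This difference can be small for shallow barriers and moderate $\Omega$. The agreement reported in Ref.~\cite{Sho19} is thus compatible with Eq.~(\ref{fail}), but it cannot persist as the radius grows. The radius at which the difference becomes appreciable was not evaluated here.

\section{Summary and Conclusions}

The FPT of a multistep ME was reduced to the FPT of an effective diffusion with shifted boundaries, plus a deterministic delay. The exit probability and all moments are then given by quadratures. Their relative error is $O(1/d)$, uniformly in the shape of the drift, and this order is attained. Without the delay, no diffusion gives a uniform approximation. For bistable grains, both switching times were obtained with a relative error of the order of the inverse radius, and the truncated FPE was shown to be exponentially inaccurate for the transition to negative charge.

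The proof requires bounded jumps, and nearest-neighbor rates that stay bounded away from zero up to the absorbing boundary. It therefore does not cover extinction at a site where the rates vanish. The constants $C_k$ and $d_k$ were not computed, so for grains that carry only a few charges the direct solution of the ME~\cite{Sho19} remains the appropriate method.

\appendix

\section{Calculation of the boundary layer}
\label{app:layer}

The rates are constant in this appendix. They range over the compact convex set defined by the first two inequalities of Eq.~(\ref{H1}). Put $h(\lambda)=\sum_nw_n(\lambda^n-1)$. On the annulus $\min(1,e^p)\le|\lambda|\le\max(1,e^p)$, Eq.~(\ref{factor}) gives
\[
\operatorname{Re}h(\lambda)\le h(|\lambda|)\le0 .
\]
Since $w_1>0$, the first inequality is strict unless $\lambda>0$. Hence
\begin{equation}
\lambda^Nh(\lambda)=(\lambda-1)(\lambda-e^p)\,U(\lambda),
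\label{U}
\end{equation}
where the polynomial $U$ has degree at most $N+M-2$ and no zero on the annulus. By compactness, there is a $\gamma>0$ such that $U$ has no zero in
\[
e^{-2\gamma}\min(1,e^p)\le|\lambda|\le e^{2\gamma}\max(1,e^p).
\]
By the argument principle, the number of its zeros in the unit disk does not depend on the rates. For one-step rates, $U=w_1\lambda^{N-1}$, so this number is $N-1$. The other zeros, at most $M-1$ of them, are those of $Q(\lambda)=\sum_iQ_i\lambda^i$. This polynomial is real and is positive on $[0,e^{p_+}]$, so Eq.~(\ref{ell}) is well defined.

Set $b(y)=-\sigma(y-\ell_R)$ for $0\le y\le M-1$. Equation~(\ref{ell}) states precisely that
\begin{equation}
\sum_iQ_i\,b(y+i)=0
\label{rec}
\end{equation}
holds at $y=0$. Since $Q_0=1$, Eq.~(\ref{rec}) can be used to define $b(y)$ for $y<0$. Now $h/Q$ is a Laurent polynomial with powers from $-N$ to $1$. Substituting the shift operator for $\lambda$ therefore gives the harmonicity in Eq.~(\ref{layer}) for $y\le-1$.

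By Eq.~(\ref{rec}), the series $\sum_{j\ge0}b(M-1-j)\lambda^j$ is a polynomial of degree less than $M$ divided by $Q(\lambda)$. On the circle $|\lambda|=e^{p_++\gamma}$, one has $|Q|\ge(1-e^{-\gamma})^{M-1}$. Cauchy's estimate gives the decay in Eq.~(\ref{layer}), with a uniform constant once $\ell_R$ is known to be bounded.

Suppose that $\ell_R\notin[0,M-1]$. Then $b$ has one strict sign on $0,\dots,M-1$. A walk started at $-j$ reaches these sites with probability one if $p\le0$. If $p>0$, the martingale $e^{pZ}$ shows that it does so with probability at least $e^{-p(j+M)}$, and otherwise it drifts to $-\infty$, where $b\to0$. Optional stopping of the bounded martingale $b(Z)$ then gives $|b(-j)|\ge\text{const}\times e^{-p_+j}$ with a positive constant. This contradicts the decay, so $0\le\ell_R\le M-1$.

\section{Calculation of the scale function}
\label{app:scale}

For this construction only, extend the rates as constants outside $I$. The function $s$ is sought in the form
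\begin{equation}
s'(y)=\exp\left[\int_L^yp+\Xi(\lfloor y\rfloor)\right],\qquad \Xi(L)=0,\qquad \xi_Z=\Xi(Z)-\Xi(Z-1).
\label{ansatz}
\end{equation}
The equation $\cL s(Z)=0$ becomes $\cF_Z(\xi)=0$, where
\[
\cF_Z(\xi)=\sum_nw_n(Z)\int_0^n\exp\left[\int_0^yp(Z+x)\,dx+\Xi(Z+\lfloor y\rfloor)-\Xi(Z)\right]dy .
\]
Below, $p$ without an argument means $p(Z)$. Since $F(p)=0$ and the interpolation is linear,
\begin{equation}
\cF_Z(0)=\sum_{|l|\le J}\tilde a_l(Z)\,[p(Z+l+1)-p(Z+l)]+O(\ep^2).
\label{F0}
\end{equation}
The coefficients $\tilde a_l$ are smooth functions of the rates at $Z$. Testing with a constant slope gives
\[
\sum_l\tilde a_l=\sum_nw_n\int_0^n\frac{y^2}2\,e^{py}dy=\frac{F''(p)}2=E'(p).
\]
The linearization in $\xi$, with $p$ frozen, is
\[
(\cA\xi)_Z=\sum_nw_n\int_0^ne^{py}\left[\Xi(Z+\lfloor y\rfloor)-\Xi(Z)\right]dy=\sum_{|l|\le J}a_l(Z)\,\xi_{Z+l}.
\]
Inserting $\xi_{Z+l}=\zeta^l$, summing the geometric series and using Eq.~(\ref{U}) gives its symbol:
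\begin{equation}
\hat a_Z(\zeta)=\sum_la_l\zeta^l=\sigma(1)\,\frac{\lambda h(\lambda)}{(\lambda-1)(\lambda-e^p)}=\sigma(1)\,\lambda^{1-N}U(\lambda),\qquad\lambda=e^p\zeta .
\end{equation}
In particular, $\sum_la_l=\hat a_Z(1)=E(p)$.

By Appendix~\ref{app:layer}, $1/\hat a_Z$ is analytic and uniformly bounded on $e^{-\gamma}\le|\zeta|\le e^\gamma$. Its Laurent coefficients $a^-_l(Z)$ thus satisfy
\[
|a^-_l(Z)|\le Ce^{-\gamma|l|},\qquad|a^-_l(Z+1)-a^-_l(Z)|\le C\ep e^{-\gamma|l|}.
\]
Let $(\cB\xi)_Z=\sum_la^-_l(Z)\xi_{Z+l}$. With frozen coefficients, $\cB$ is the exact inverse of $\cA$. The bounds above and the slow variation of $a_l$ then give $\cA\cB=1+O(\ep)$ and $\cB\cA=1+O(\ep)$ on bounded sequences. For small $\ep$, the operator $\cA$ therefore has a uniformly bounded inverse.

On a ball $\|\xi\|_\infty\le C_1\ep$, the map $\cF-\cA$ has a Lipschitz constant $O((1+C_1)\ep)$, and $\cF(0)=O(\ep)$. For a large fixed $C_1$ and small $\ep$, the map $\xi\mapsto-\cA^{-1}[\cF(\xi)-\cA\xi]$ is a contraction of this ball. Its fixed point satisfies $\cF(\xi)=0$, which is the first part of Eq.~(\ref{scale}), and also
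\begin{equation}
\cA\xi=-\cF(0)+O(\ep^2).
\label{lin}
\end{equation}

Divide Eq.~(\ref{lin}) at each site by $E(p)$ and sum over at most $O(\Omega)$ consecutive sites. Both $\xi$ and the increments of $p$ are $O(\ep)$, and their coefficients change by $O(\ep)$ per site. Shifting the summation index by $l$ therefore costs $O(\ep)$ at the ends and $O(\Omega\ep^2)=O(\ep)$ in between. With Eq.~(\ref{F0}) and the two sums of coefficients, this gives
\[
\sum_Z\xi_Z=-\sum_Z\frac{E'(p)}{E(p)}\,[p(Z+1)-p(Z)]+O(\ep).
\]
Hence $\Xi(\lfloor y\rfloor)=-\int_L^y\eta\,p'\,dx+O(\ep)$ on $I$. Substitution in Eq.~(\ref{ansatz}) proves the second part of Eq.~(\ref{scale}).

\end{document}
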